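\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}
\title{Exact Gallai--Ramsey numbers of books}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The book $B_n$ is the union of $n$ triangles on a common edge. The Gallai--Ramsey number $\gr_k(B_n)$ is the least $N$ for which every $k$-edge-coloring of $K_N$ has a rainbow triangle or a monochromatic $B_n$. We determine $\gr_k(B_n)$ for all $n\ge2$ and $k\ge2$ in terms of the two-color Ramsey number of $B_n$. This settles a conjecture of Zou, Mao, Magnant, Wang and Ye (Gallai--Ramsey numbers for books, {\it Discrete Appl.\ Math.,} {\bf 268} (2019), 164--177), who proved it for $n\le5$. The conjecture is true for every even $k$, while for odd $k\ge3$ it is true if and only if $n\le7$ or $n=9$. For odd $k\ge3$ and $n\ge8$, the correct value is $(9n-7)\cdot5^{(k-3)/2}+1$.
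\end{abstract}

\section{Introduction}

For a graph $H$, let $r(H)$ be the least $N$ such that $K_N$ contains a monochromatic $H$ whenever its edges are colored red and blue. An edge coloring of a complete graph is a {\it Gallai coloring} if it has no rainbow triangle, that is, no triangle with three different colors. The {\it Gallai--Ramsey number} $\gr_k(H)$ is the least $N$ such that every Gallai coloring of $K_N$ with at most $k$ colors contains a monochromatic $H$. Thus $\gr_2(H)=r(H)$.

The first exact result on these numbers is due to Chung and Graham \cite{cg}, who showed that $\gr_k(K_3)$ equals $5^{k/2}+1$ for even $k$ and $2\cdot5^{(k-1)/2}+1$ for odd $k$. Gy\'arf\'as, S\'ark\"ozy, Seb\H{o} and Selkow \cite{gsss} proved that $\gr_k(H)$ is exponential in $k$ for every nonbipartite $H$. Exact formulas have been conjectured for several families, including cliques \cite{fgp}; see the survey \cite{fmo} for background. Some conjectures for graphs with a central vertex, such as fans, were disproved by Zhang and Chen \cite{zc}.

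The book $B_n$ consists of an edge together with $n$ further vertices, each adjacent to both of its ends. Rousseau and Sheehan \cite{rs} proved that
\begin{equation}\label{eq-rs}
r(B_n)\le 4n+2.
\end{equation}
They also showed that equality holds if $4n+1$ is a prime power, that it fails if $4n+1$ is not a sum of two squares, and that $r(B_5)=21$.

Gallai--Ramsey numbers of books were studied by Zou, Mao, Magnant, Wang and Ye \cite{zou}. They gave general upper and lower bounds, and conjectured that for all $n\ge2$ and $k\ge2$,
\begin{equation}\label{eq-conj}
\gr_k(B_n)=\left\{\begin{array}{ll}
(r(B_n)-1)\cdot5^{(k-2)/2}+1 & \textrm{if $k$ is even,}\\[2pt]
2(r(B_n)-1)\cdot5^{(k-3)/2}+1 & \textrm{if $k$ is odd.}
\end{array}\right.
\end{equation}
They verified this for $n\le5$. The right-hand side comes from substituting an extremal two-coloring for $B_n$ into the colorings of Chung and Graham.

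In this paper we decide the conjecture for all $n$ and $k$. We start with three colors, where a new construction appears.

\begin{thm}\label{three}
For every $n\ge2$,
\[
\gr_3(B_n)=\max\{2r(B_n)-1,\;9n-6\}.
\]
\end{thm}

\noindent
{\bf Remark 1.} By \eqref{eq-rs}, the second term is strictly larger for $n\ge10$. It is also strictly larger for $n=8$, since $r(B_8)\le33$. For $n\le7$ and $n=9$, the values of $r(B_n)$ quoted above show that the first term attains the maximum, with a tie at $n=9$.

\medskip
Our second result shows that no further construction is needed for more colors.

\begin{thm}\label{main}
For all $n\ge2$ and $k\ge2$,
\[
\gr_k(B_n)=\left\{\begin{array}{ll}
(r(B_n)-1)\cdot5^{(k-2)/2}+1 & \textrm{if $k$ is even,}\\[2pt]
\max\{2(r(B_n)-1),\;9n-7\}\cdot5^{(k-3)/2}+1 & \textrm{if $k$ is odd.}
\end{array}\right.
\]
\end{thm}

Hence \eqref{eq-conj} holds for every even $k$, and for odd $k\ge3$ it holds exactly when $n\le7$ or $n=9$. For even $k$ the answer involves $r(B_n)$, as the conjecture does, and we do not determine that number. For odd $k\ge3$ the answer is explicit for every $n$; it is $(9n-7)\cdot5^{(k-3)/2}+1$ when $n\ge8$.

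We use the following notation. Fix $n\ge2$ and put $u=n-1$, so that $9n-7=9u+2$. Colors are taken from $\{1,\dots,k\}$, and the first three are called red, blue and green. A coloring is {\it admissible} if it is a Gallai coloring without a monochromatic $B_n$. In such a coloring, the ends of an edge of color $i$ have at most $u$ common neighbors in color $i$. We write
\[
g_k=\gr_k(B_n)-1
\]
for the largest order of an admissible $k$-coloring. Thus $g_1=n+1$ and $g_2=r(B_n)-1$. A nonempty vertex set $X$ is a {\it module} if each vertex outside $X$ is joined to all of $X$ in a single color. In that case $N_i(X)$ denotes the set of vertices outside $X$ that are joined to it in color $i$.

Section 2 contains the tools we need on Gallai colorings and on two-colorings. Theorems \ref{three} and \ref{main} are proved in Section 3.

\section{Preliminaries}

The upper bounds rest on Gallai's structure theorem and on two lemmas. Lemma \ref{merge} handles large modules, and Lemma \ref{weight} handles partitions into small modules.

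\subsection{Gallai colorings}

The following theorem is due to Gallai \cite{gal}; see also Gy\'arf\'as and Simonyi \cite{gs}.

\begin{lem}\label{gallai}
In every Gallai coloring of a complete graph with at least two vertices, the vertex set can be partitioned into at least two nonempty parts so that at most two colors appear between the parts in total, and only one color appears between any two parts.
\end{lem}

For a vertex set $W$, the {\it blocks} of $W$ are the vertex sets of the components of the graph on $W$ formed by the edges that are neither red nor blue.

\begin{fact}\label{f-gal}
The following hold in a Gallai coloring.

\smallskip
(i) The edges between two different blocks of a set $W$ are all red or all blue.

(ii) If $X$ is a module and $i\ne j$, then every edge between $N_i(X)$ and $N_j(X)$ has color $i$ or $j$.
\end{fact}

Indeed, suppose that $xy$ is neither red nor blue and that $z$ lies in another block. Then $zx$ and $zy$ are red or blue, so they have the same color. This gives (i). For (ii), consider the triangle formed by the edge and a vertex of $X$.

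The next fact is immediate from the absence of a monochromatic $B_n$.

\begin{fact}\label{f-book}
Let $X$ be a module in an admissible coloring.

\smallskip
(i) If $|N_i(X)|\ge n$, then $X$ contains no edge of color $i$.

(ii) If $|X|\ge n$, then $N_i(X)$ contains no edge of color $i$.

(iii) If $N_i(X)\ne\emptyset$, then each vertex of $X$ has at most $u$ neighbors of color $i$ in $X$.
\end{fact}

We also use the substitution construction of \cite{cg}, which was applied to books in \cite{zou}. Join two copies of an admissible coloring in a new color. Alternatively, join five copies in two new colors, following the decomposition of $K_5$ into two $5$-cycles. In both cases no rainbow triangle arises and the new colors contain no triangle. This gives the following.

\begin{fact}\label{f-sub}
We have $g_k\ge2g_{k-1}$ for $k\ge2$, and $g_k\ge5g_{k-2}$ for $k\ge3$.
\end{fact}

It is standard in this area to set aside a few vertices that are joined monochromatically to the rest of the graph; see e.g.\ \cite{fm,zou}. The following lemma lets us count those vertices together with a module, so that they cause no additive loss.

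\begin{lem}\label{merge}
Let $X$ be a module with $|X|\ge2$ in an admissible $k$-coloring. Let $I$ be the set of colors $i$ with $|N_i(X)|\le u$, and let $\ell=|I|$. Then
\[
|X|+\sum_{i\in I}|N_i(X)|\le g_\ell\qquad\textrm{or}\qquad |X|\le \ell u+1.
\]
\end{lem}

\noindent
{\bf Proof:} By Fact \ref{f-book}(i), all edges inside $X$ have colors in $I$. If $N_i(X)\ne\emptyset$ for every $i\in I$, then Fact \ref{f-book}(iii) gives $|X|\le\ell u+1$.

Suppose instead that $N_c(X)=\emptyset$ for some $c\in I$. Let $Z$ be the union of $X$ and the sets $N_i(X)$ with $i\in I$. In $Z$, give color $c$ to every edge whose color is not in $I$. This merges color classes, so it creates no rainbow triangle.

By Fact \ref{f-gal}(ii), each edge that now has color $c$ lies inside $X$ or inside a single set $N_i(X)$. No edge inside $X$ was changed, and each $N_i(X)$ with $i\in I$ has at most $u$ vertices. Since $B_n$ is connected, there is no $B_n$ of color $c$. The other colors of $I$ are unchanged. Hence $Z$ carries an admissible $\ell$-coloring, and $|Z|\le g_\ell$. \hfill$\Box$

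\subsection{Books in two-colorings}

Rousseau and Sheehan \cite{rs} derived \eqref{eq-rs} from Goodman's count of monochromatic triangles \cite{goo}. We need a weighted form of that argument.

\begin{lem}\label{weight}
Let $a,b>0$. Consider a red-blue colored complete graph whose vertices have positive weights $x_1,\dots,x_t$, each at most $a$. Suppose that for every edge, the vertices forming a monochromatic triangle with it have total weight at most $b$. Then $x_1+\dots+x_t\le5a+4b$.
\end{lem}

\noindent
{\bf Proof:} Put $w=\sum x_i$, $s_2=\sum x_i^2$ and $s_3=\sum x_i^3$. Give each ordered triple $(i,j,l)$ of distinct vertices the weight $x_ix_jx_l$. These triples have total weight
\[
D=w^3-3ws_2+2s_3.
\]
Let $T$ be the weight of the triples spanning a monochromatic triangle, and let $P$ be the weight of those in which $ij$ and $il$ have the same color. In a triangle that is not monochromatic, exactly one vertex meets two edges of the same color. Therefore $P=T+(D-T)/3$.

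Let $\rho_i$ and $\beta_i$ be the weights of the red and blue neighborhoods of $i$. Since $\rho_i+\beta_i=w-x_i$, we have
\begin{align*}
P&=\sum_i x_i\big(\rho_i^2+\beta_i^2-(s_2-x_i^2)\big)\\
&\ge\sum_i x_i\Big(\frac{(w-x_i)^2}{2}-s_2+x_i^2\Big)
=\frac{w^3}{2}-2ws_2+\frac{3s_3}{2}.
\end{align*}
It follows that $4T=6P-2D\ge w^3-6ws_2+5s_3$. On the other hand, the hypothesis gives $T\le b(w^2-s_2)$. Combining the two bounds, we get
\begin{equation}\label{eq-w}
w^3-4bw^2\le\sum_i x_i\,\varphi(x_i),\qquad\textrm{where }\ \varphi(x)=x(6w-4b-5x).
\end{equation}

Suppose that $w>5a+4b$. Then $6w-4b>10a$, so $\varphi$ is increasing on $[0,a]$. Now \eqref{eq-w} gives $w^2-4bw\le\varphi(a)$, which is the inequality
\[
(w-a)(w-5a-4b)\le0.
\]
Both factors are positive, a contradiction. \hfill$\Box$

\medskip
For even $k$ we also need a lower bound on $r(B_n)$ that is valid for every $n$. As in \cite{rs}, it comes from {\it conference graphs}, the strongly regular graphs with parameters $\big(q,\frac{q-1}{2},\frac{q-5}{4},\frac{q-1}{4}\big)$. Color such a graph red and its complement blue. Then every edge lies in exactly $(q-5)/4$ monochromatic triangles. Conference graphs exist for every prime power $q\equiv1\pmod4$, namely the Paley graphs. One also exists for $q=225$, by the symmetric conference matrix of order $226$ of Goethals and Seidel \cite{gos}.

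The following is the case of modulus $4$ of a theorem of Cullinan and Hajir \cite{cuh}.

\begin{lem}\label{primes}
For every $x\ge887$, the interval $(x,1.048x]$ contains a prime congruent to $1$ modulo $4$.
\end{lem}

\begin{lem}\label{two}
For every $n\ge2$, we have $5g_2\ge2(9n-7)$.
\end{lem}

\noindent
{\bf Proof:} A conference graph of order $q\le4n+1$ shows that $g_2\ge q$. It is therefore enough to find one with $5q\ge18n-14$.

If $4n+1\ge953$, apply Lemma \ref{primes} with $x=(4n+1)/1.048$. This gives a prime $q\equiv1\pmod4$ with $3.8n<q\le4n+1$, as required.

For smaller $n$, we use the following orders of conference graphs:
\begin{gather*}
9,\,17,\,25,\,29,\,37,\,49,\,61,\,73,\,89,\,101,\,113,\,125,\,137,\,157,\,181,\,197,\\
225,\,257,\,293,\,317,\,353,\,397,\,449,\,461,\,509,\,569,\,625,\,701,\,773,\,857,\,953.
\end{gather*}
Any two consecutive terms $q<q'$ satisfy $9q'\le10q+73$. Choose them so that $q\le4n+1<q'$. As $q'\equiv1\pmod4$, we have $n\le(q'-5)/4$. Hence $18n-14\le(9q'-73)/2\le5q$. \hfill$\Box$

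\section{Proofs of Theorems \ref{three} and \ref{main}}

Both proofs use the next lemma, which describes any admissible coloring that is larger than the theorems allow.

\begin{lem}\label{reduce}
Let $k\ge3$, and consider an admissible $k$-coloring of $K_N$ with
\begin{equation}\label{eq-N}
N>\max\{2g_{k-1},\;5g_{k-2},\;(k-2)(9u+2)\}.
\end{equation}
Then, after a permutation of the colors, there is a module $A$ such that

\smallskip
(i) $|N_i(A)|\le u$ for every color $i$;

(ii) every block of $W=A\cup N_1(A)\cup N_2(A)$ has at most $u$ vertices.
\end{lem}

\noindent
{\bf Proof:} The whole vertex set is a module satisfying (i). Let $A$ be a smallest module satisfying (i). By \eqref{eq-N}, we have $|A|\ge N-ku\ge2$. Apply Lemma \ref{gallai} to $A$, and permute the colors so that all edges between the parts are red or blue.

By Fact \ref{f-gal}(ii), all edges between the three sets $A$, $N_1(A)$ and $N_2(A)$ are red or blue. So each block of $W$ lies in one of these sets, and $A$ contains at least two blocks. Let $X$ be a largest block of $W$, and suppose for a contradiction that $|X|\ge n$.

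By (i), the block $X$ lies in $A$, and so it is a proper subset of $A$. It is a module of $K_N$, by Fact \ref{f-gal}(i) and because $A$ is a module. For $i\ge3$ we have $N_i(X)=N_i(A)$, and this set has at most $u$ vertices. By the choice of $A$, at least one of $N_1(X)$ and $N_2(X)$ has at least $n$ vertices.

\medskip
{\em Claim.} For $i=1,2$, we have $|N_i(X)|\le\max\{3u,2|X|\}$.

\medskip
{\em Proof.} By symmetry, let $i=1$. The set $N_1(X)$ is a union of blocks of $W$. By Fact \ref{f-book}(ii) it contains no red edge, so any two of these blocks are joined in blue. If there are at most two of them, then $|N_1(X)|\le2|X|$. Otherwise, take an edge between the two smallest. It forms a blue triangle with every vertex of the remaining blocks, so these have at most $u$ vertices in total. Then each of the two smallest also has at most $u$ vertices, and $|N_1(X)|\le3u$. \hfill$\Box$

\medskip
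If $2|X|<3u$, the claim gives
\[
N\le|X|+6u+(k-2)u<\Big(k+\frac{11}{2}\Big)u\le9(k-2)u,
\]
contrary to \eqref{eq-N}. Thus $2|X|\ge3u$, and
\begin{equation}\label{eq-X}
|N_1(X)|\le2|X|,\qquad |N_2(X)|\le2|X|.
\end{equation}

\medskip
\noindent
{\bf Case 1.} Both $N_1(X)$ and $N_2(X)$ have at least $n$ vertices.
\medskip

Lemma \ref{merge} applies with $I=\{3,\dots,k\}$. If its first alternative holds, then \eqref{eq-X} gives
\[
N\le g_{k-2}+4|X|\le5g_{k-2}.
\]
Otherwise $|X|\le(k-2)u+1$, and
\[
N\le5|X|+(k-2)u\le6(k-2)u+5\le(k-2)(9u+2).
\]
Either bound contradicts \eqref{eq-N}.

\medskip
\noindent
{\bf Case 2.} Exactly one of them, say $N_1(X)$, has at least $n$ vertices.
\medskip

Now Lemma \ref{merge} applies with $I=\{2,\dots,k\}$. Since $N_1(X)$ contains no red edge, it has at most $g_{k-1}$ vertices. So the first alternative gives $N\le2g_{k-1}$. Otherwise $|X|\le(k-1)u+1$, and \eqref{eq-X} gives
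\[
N\le3|X|+(k-1)u\le4(k-1)u+3\le(k-2)(9u+2).
\]
The last step holds because the difference is $(5k-14)u+2k-7\ge u-1\ge0$. Again \eqref{eq-N} is contradicted, and the lemma follows. \hfill$\Box$

\subsection{Proof of Theorem \ref{three}}

We have to show that $g_3=\max\{2g_2,9u+2\}$.

\bigskip
\noindent
{\bf (I) The lower bound}
\medskip

Fact \ref{f-sub} gives $g_3\ge2g_2$. For the other bound, start from the red-blue coloring of $K_9$ given by the Paley graph, which is the classical example showing that $r(B_2)\ge10$ \cite{ch}. Each of its edges lies in exactly one monochromatic triangle. Replace every vertex by a green clique on $u$ vertices, and join two cliques in the color of the corresponding edge. Then add two vertices $v$ and $v'$, join them to each other in red, and join both to all nine cliques in green.

A triangle with its vertices in three different cliques uses only red and blue. Every other triangle has two edges of the same color. So this is a Gallai coloring. We count the monochromatic triangles on each edge.
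\begin{itemize}
\item An edge between two cliques lies in $u$ of them.
\item An edge inside a clique lies in $(u-2)+2=u$ of them.
\item A green edge at $v$ or $v'$ lies in $u-1$ of them.
\item The edge $vv'$ lies in none.
\end{itemize}
Hence the coloring is admissible, and $g_3\ge9u+2$.

\bigskip
\noindent
{\bf (II) The upper bound}
\medskip

Suppose that $K_N$ has an admissible $3$-coloring with $N>\max\{2g_2,9u+2\}$. If $n\ge3$, then $5g_1=5n+5\le9n-7$. If $n=2$, then $5g_1=15<18\le2g_2$. So \eqref{eq-N} holds for $k=3$. Take $A$ and $W$ from Lemma \ref{reduce}, and put $e=|N_3(A)|\le u$. Then
\[
|A|\ge N-3u\ge6u+3\qquad\textrm{and}\qquad |W|=N-e\ge8u+3.
\]

\medskip
{\em Claim.} Each vertex of $W$ has at most $5u$ red neighbors and at most $5u$ blue neighbors in $W$.

\medskip
{\em Proof.} Let $U$ be the set of red neighbors of some vertex in $W$, and suppose that $|U|\ge5u+1$. Each vertex of $U$ has at most $u$ red neighbors in $U$, since there is no red $B_n$. It has at most $u-1$ green neighbors in $U$, since these lie in its block. Thus $U$ contains a blue edge, and the ends of this edge have at least
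\[
|U|-2-2(2u-1)\ge u+1
\]
common blue neighbors. This is a contradiction. The argument for blue is the same. \hfill$\Box$

\medskip
Since $|A|>5u$, the claim shows that $N_1(A)$ and $N_2(A)$ are empty. So $W=A$, and each block $Y$ of $A$ is a module. At least $7u+3$ vertices of $A$ lie outside $Y$, and each is joined to $Y$ in red or in blue. By the claim, both $N_1(Y)$ and $N_2(Y)$ have at least $2u+3$ vertices. Fact \ref{f-book}(i) now shows that $Y$ is a green clique.

An edge inside $Y$ lies in $|Y|-2+e$ green triangles, so $|Y|\le u+2-e$. This bound also holds when $|Y|=1$, because $e\le u$. Thus every block has at most
\[
a=\min\{u,\;u+2-e\}
\]
vertices. By Fact \ref{f-gal}(i), the blocks form a red-blue colored complete graph. Weight each block by its size, and apply Lemma \ref{weight} with $b=u$. We obtain
\[
N=|A|+e\le5a+4u+e.
\]
The right-hand side equals $9u+e$ if $e\le2$, and $9u+10-4e$ if $e\ge2$. In both cases $N\le9u+2$, a contradiction. This proves Theorem \ref{three}. \hfill$\Box$

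\subsection{Proof of Theorem \ref{main}}

The case $k=2$ holds by definition, and the case $k=3$ is Theorem \ref{three}. For larger $k$ we first prove a recurrence and then solve it.

\bigskip
\noindent
{\bf Step 1: The recurrence}
\medskip

We show that
\begin{equation}\label{eq-rec}
g_k=\max\{2g_{k-1},\;5g_{k-2}\}\qquad\textrm{for all }k\ge4.
\end{equation}
The lower bound is Fact \ref{f-sub}. For the upper bound, suppose that $K_N$ has an admissible $k$-coloring with $N>\max\{2g_{k-1},5g_{k-2}\}$. By Fact \ref{f-sub} and Theorem \ref{three},
\[
N>2g_{k-1}\ge2^{k-3}g_3\ge(k-2)(9u+2).
\]
So \eqref{eq-N} holds, and we may take $A$ and $W$ from Lemma \ref{reduce}. Apply Lemma \ref{weight} to the blocks of $W$, weighted by their sizes, with $a=b=u$. This gives $|W|\le9u$. Since $k\ge4$, we conclude that
\[
N\le9u+(k-2)u\le(k-2)(9u+2),
\]
a contradiction. This proves \eqref{eq-rec}.

\bigskip
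\noindent
{\bf Step 2: Solving the recurrence}
\medskip

We show by induction that $g_k=5g_{k-2}$ for all $k\ge4$. By \eqref{eq-rec}, it suffices to check that $2g_{k-1}\le5g_{k-2}$.

For $k=4$, Theorem \ref{three} and Lemma \ref{two} give
\[
2g_3=\max\{4g_2,\;2(9n-7)\}\le5g_2.
\]
For $k\ge5$, the induction hypothesis and Fact \ref{f-sub} give
\[
2g_{k-1}=10g_{k-3}\le5g_{k-2}.
\]
Therefore $g_k=5^{(k-2)/2}g_2$ for even $k$, and $g_k=5^{(k-3)/2}g_3$ for odd $k\ge3$. Together with Theorem \ref{three}, this proves Theorem \ref{main}. \hfill$\Box$

\medskip
\noindent
{\bf Remark 2.} Lemmas \ref{primes} and \ref{two} are used only to compare the two terms of \eqref{eq-rec} at $k=4$. The proofs of Theorem \ref{three} and of \eqref{eq-rec} use no outside result other than Gallai's theorem.

\end{document}
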